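\documentclass[runningheads,10pt]{llncs}
\usepackage{amsmath,amssymb}

\spnewtheorem{clm}{Claim}{\bfseries}{\itshape}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\gain}{\operatorname{gain}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mwd}{\textsc{MWD}}
\newcommand{\boxed}{}
\renewcommand{\boxed}[1]{\par\smallskip\noindent\fbox{\begin{minipage}{.96\textwidth}#1\end{minipage}}\par\smallskip}

\begin{document}

\title{On the (Parallel) Complexity of Decoding LDPC Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A decoder receives the syndrome of an error and has to return a correction. Finding a correction of minimum weight is \textsf{NP}-hard even for sparse parity-check matrices, but it becomes tractable under weak random noise. For general low-density parity-check (LDPC) codes, the best parallel time bound known to us is logarithmic in the length $n$. In this paper, we show that with unbounded fan-in, or equivalently on a concurrent-write PRAM, the right answer is $\Theta(\log\log n)$. For every classical or quantum LDPC code, and local stochastic noise below a constant rate, a circuit of depth $\OO(\log\log n)$ and size $\OO(n^{1+\varepsilon})$ finds an exact minimum-weight correction with high probability. A PRAM always finds one, in expected time $\OO(\log\log n)$. Neither expansion nor geometric locality is assumed. Conversely, for every constant noise rate there are matrices with at most three ones per row and column on which, under independent noise, circuits of quasi-polynomial size need depth $\Omega(\log\log n)$ to find any correction at all.
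\end{abstract}

\section{Introduction}\label{sec:intro}

Error correction is useful only if it keeps pace with the errors. This is a particular concern in a fault-tolerant quantum computer, where a logical operation may have to wait for a classical decoder while new syndromes accumulate~\cite{Terhal}. The parallel running time of the decoder then enters the overhead of the whole computation, and it can be the dominant term~\cite{TY}. Most codes considered for this purpose are LDPC codes: each check involves a bounded number of positions, and each position takes part in a bounded number of checks.

Sparsity alone makes a code robust. Kovalev and Pryadko~\cite{KP} and Gottesman~\cite{Gottesman} showed that weak noise forms small clusters, so that a correction of minimum weight succeeds on every LDPC code of sufficiently large distance. Sparsity does not, however, make such a correction easy to find in the worst case. The task is \textsf{NP}-hard already for the two-dimensional color code~\cite{WT,GWK}.

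We call a binary matrix \emph{$w$-sparse} if every row and every column has at most $w$ ones. Its $n$ columns are the \emph{locations} at which errors may occur, and its rows are the \emph{checks}. We identify a set of locations with its indicator vector over $\F_2$. A \emph{correction} for a syndrome $s$ is a set $x$ with $Hx=s$. The problem is the following.

\boxed{\textsc{Minimum-Weight Decoding} (\mwd)\\
\textbf{Input:} The syndrome $s=HE$ of an unknown error $E\subseteq[n]$, where the $w$-sparse matrix $H$ is known in advance.\\
\textbf{Task:} Find a correction for $s$ of minimum size.}

The noise is \emph{local stochastic} of rate $p$ if $\Pr[S\subseteq E]\le p^{|S|}$ for every set $S$ of locations. This includes \emph{independent} noise, in which each location is in $E$ with probability $p$. The formulation covers classical codes and stabilizer codes, as well as sparse detector matrices of noisy measurement circuits.

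A recent preprint~\cite{Recent} announces that, for general quantum LDPC codes, \mwd{} can be solved in linear expected sequential time and logarithmic expected parallel time. It is natural to ask how far the parallel time can be reduced, and in particular whether it can be made constant. We settle this question for circuits with unbounded fan-in, whose depth corresponds to time on a concurrent-read concurrent-write (CRCW) PRAM~\cite{SV}. Our first result rules out constant time, for every decoder.

\begin{theorem}\label{thm:lower}
Fix $p\in(0,1/2]$ and let $\beta=\lceil\log(1/p)\rceil$. For every sufficiently large $n$ there is an invertible $3$-sparse $n\times n$ matrix $H_n$ with the following property. Under independent noise of rate $p$, every circuit of depth at most $\frac{\log\log n}{3\log(8\beta)}$ with at most $2^{2^{(\log n)^{1/3}}}$ gates outputs a correction with probability $\OO(n^{-1/2})$.
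\end{theorem}

The matrix describes a forest of binary trees. An error along a path from a leaf to a root changes a single syndrome bit. To recognize it, the decoder must tell that leaf apart from the many leaves that are joined in pairs by shorter error paths, and this difficulty recurs on $\Omega(\log\log n)$ scales. We prove Theorem~\ref{thm:lower} by a switching lemma that removes one layer of the circuit per scale. The same construction shows that sublogarithmic time is impossible without large fan-in.

\begin{theorem}\label{thm:fanin}
For the matrices and the noise of Theorem~\ref{thm:lower}, every circuit of fan-in two and depth at most $\frac{\log n}{4\beta}-3$ outputs a correction with probability $\OO(n^{-1/2})$.
\end{theorem}

Our main result matches Theorem~\ref{thm:lower}. We first state it without randomness. Call two locations adjacent if they share a check. The \emph{cluster number} $\kappa(E)$ is the largest size of a connected set $S$ with $|S|\le 21\,|S\cap E|$, and it is $0$ if $E$ is empty. This parameter can be small even when $E$ contains a constant fraction of all locations.

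\begin{theorem}\label{thm:circuit}
For every $w\ge2$ there is a constant $a\ge 1$ such that the following holds. For every $w$-sparse matrix $H$ and every integer $L\ge2$ there is a circuit $C_L$ of depth $\OO(\log L)$ and size at most $n2^{aL}$ that maps a syndrome $s$ to a set $x$ and a flag, such that
\begin{enumerate}
\item[(i)] if the flag is raised, then $x$ is a minimum-weight correction for $s$;
\item[(ii)] if $s=HE$ and $\kappa(E)\le L$, then the flag is raised.
\end{enumerate}
In time $\OO(n2^{aL})$ one can construct $C_L$, or evaluate it using space polynomial in $n+L$.
\end{theorem}

To prove Theorem~\ref{thm:circuit}, we use local search on the weight of the current guess plus a penalty for each violated check. A move changes a connected set of locations, and it is allowed only if it gains at least a given tolerance per location. One round applies a greedy family of moves, largest gain first. Three facts drive the analysis. First, after a single round no change gains more than the tolerance per location. Second, if the penalty is only doubled, or the tolerance only halved, then every allowed move lies in a cluster counted by $\kappa(E)$. Third, each greedy decision then has a certificate on at most $\kappa(E)$ locations, so a round takes constant depth. After $\OO(\log L)$ rounds the guess is exactly optimal.

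Under weak noise the cluster number is logarithmic, which gives the following.

\begin{theorem}\label{thm:random}
For every $w\ge2$ and $\varepsilon>0$ there is $p^*>0$ such that, for every $w$-sparse matrix and all local stochastic noise of rate at most $p^*$, the following hold.
\begin{enumerate}
\item[(i)] For every $\delta\in(0,1/4]$, a circuit of depth $\OO(\log\log(n/\delta))$ and size $\OO(n(n/\delta)^{\varepsilon})$ solves \mwd{} with probability at least $1-\delta$.
\item[(ii)] After preprocessing $H$ in time $\OO(n^{1+\varepsilon})$, a deterministic CRCW PRAM with $\OO(n^{1+\varepsilon})$ processors solves \mwd{} on every syndrome, in expected time $\OO(\log\log n)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:codes}
Let $\varepsilon>0$. Every family of classical or stabilizer LDPC codes of distance $\Omega(\log n)$ has a decoder of depth $\OO(\log\log n)$ and size $\OO(n^{1+\varepsilon})$ that, for large $n$ and local stochastic noise below a constant rate, corrects the error with probability at least $1-1/n$.
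\end{corollary}

The result is asymptotic. The rate $p^*$ that we obtain is far too small for practice, and the total work is $n^{1+\varepsilon}$ up to the depth factor, rather than linear.

\smallskip
\noindent\textbf{Related Work:}
Decoders with logarithmically many parallel rounds are known for codes with strong expansion, such as expander codes~\cite{SS} and quantum Tanner codes~\cite{LZ}. When every column has at most two ones, \mwd{} is a matching problem. For this case Takada and Yamasaki~\cite{TY} obtain polylogarithmic time on all inputs, with quasi-polynomially many processors. For the color code, Gibney et al.~\cite{GHK} obtain exact decoding in almost linear time when $p=o(1/\log^2n)$, and a $(1+o(1))$-approximation at constant rates.

The closest work is~\cite{Recent}. We compare with its announced bounds only, and we use none of its results. Theorem~\ref{thm:random} lowers the parallel time from logarithmic to doubly logarithmic on a CRCW PRAM. It does not improve the sequential bound. A logarithmic depth lower bound for bounded fan-in decoders that correct linearly many adversarial errors appears in~\cite{DepthOpt}, whereas Theorem~\ref{thm:fanin} concerns independent noise. We know of no earlier counterpart of Theorem~\ref{thm:lower}.

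Several of our tools are known. Counting connected sets in which the error is dense goes back to~\cite{KP,Gottesman}, and Fawzi et al.~\cite{FGL} used it to analyze the small-set-flip decoder of~\cite{LTZ}. Splitting a change into connected pieces whose effects add up is standard in parameterized local search on bounded-degree graphs~\cite{Fellows,Gupta}. Halving a tolerance is the idea of cost scaling and geometric scaling~\cite{GT,SW}. Deciding a greedy choice by exploring earlier conflicts appears in~\cite{NO}. Our switching lemma is a variant of H{\aa}stad's~\cite{Hastad}, proved by Razborov's encoding method (see~\cite{Beame}). Restrictions that respect a block structure or a parity constraint have been used in~\cite{Hastad,SL,RST,HastadTseitin}.

\section{Preliminaries}

\emph{Sets.} We write $[n]=\{1,\dots,n\}$, and logarithms are to base two. For sets viewed as vectors over $\F_2$, the sum $X+Y$ is the symmetric difference and $|X|$ is the weight. The $a$-th unit vector is $\one_a$. We assume that $H$ has no zero row. Hidden constants may depend on $w$ and $\varepsilon$.

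\smallskip
\noindent\emph{Graphs.} Let $G$ be the graph on the locations in which two locations are adjacent if they share a check. Its maximum degree is at most $w^2$. A nonempty set of locations is \emph{connected} if it induces a connected subgraph, and the \emph{components} of a set are those of the subgraph it induces. Two sets \emph{touch} if they intersect or are joined by an edge. No check meets two sets that do not touch. In particular, if $HX=0$, then $HD=0$ for every component $D$ of $X$.

\smallskip
\noindent\emph{Circuits.} Circuits have AND and OR gates of unbounded fan-in, unless stated otherwise, and negations are free. The size is the number of wires. Our PRAM has polynomially many processors and words of $\OO(\log n)$ bits. By~\cite{SV}, $T\le n$ steps of it can be simulated by a polynomial-size circuit of depth $\OO(T)$. Conversely, a stored circuit of depth $T$ can be evaluated in time $\OO(T)$ with one processor per wire.

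For a vector $z$ and a set $A$ of coordinates, $Q(z,A)$ is the subcube of vectors that agree with $z$ outside $A$. The \emph{decision depth} of a function on a subcube is the least depth of a decision tree that computes it there. A function of decision depth $t$ and its negation both have DNFs with at most $t$ literals per term.

\begin{proposition}\label{prop:count}
At most $w^{4j}$ connected sets of size $j$ contain a given location. Moreover, let $p_0=(4w^4)^{-21}$. Under local stochastic noise of rate $p\le p_0$, for every integer $L\ge1$,
\[\Pr[\kappa(E)>L]\le n\,(p/p_0)^{L/21}.\]
\end{proposition}

\begin{proof}
Traversing a spanning tree shows that such a set is the vertex set of a walk of length $2(j-1)$ from the given location. This proves the first statement. A fixed set of size $j$ contains at least $j/21$ errors with probability at most $2^jp^{j/21}$. Hence
\[\Pr[\kappa(E)>L]\le n\sum_{j>L}\bigl(2w^4p^{1/21}\bigr)^j=n\sum_{j>L}2^{-j}(p/p_0)^{j/21},\]
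and the second statement follows.\qed
\end{proof}

\section{Depth Lower Bounds for MWD}\label{sec:lower}

In this section we prove Theorems~\ref{thm:lower} and~\ref{thm:fanin}. Fix $p$ and $\beta$ as in Theorem~\ref{thm:lower}, and let $n$ be large.

\smallskip
\noindent\textbf{Construction.} Let
\[h=\Bigl\lfloor\frac{\log n}{4\beta}\Bigr\rfloor-1,\qquad N=\Bigl\lfloor\frac{n}{2^{h+1}}\Bigr\rfloor\ge\lfloor n^{3/4}\rfloor .\]
We define $H_n$ as follows.
\begin{itemize}
\item Take $N$ complete binary trees of height $h$, with leaves at height $0$. Add isolated nodes until there are $n$ nodes. Below, \emph{trees} and \emph{leaves} refer only to the $N$ binary trees.
\item For each node $u$, create one row and one column. The column of $u$ has a one in the row of $u$ and, if $u$ has a parent, in the row of that parent.
\end{itemize}
Every row has at most three ones and every column has at most two. When the nodes are ordered by height, $H_n$ is triangular with ones on the diagonal. It is therefore invertible, and the only correction for $s$ is $E=H_n^{-1}s$.

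\smallskip
\noindent\textbf{Correctness.} Let $\nu$ be the distribution of the syndrome. Let $f_i(s)$ be the bit of $H_n^{-1}s$ at the root of the $i$-th tree. A successful decoder computes all of $f_1,\dots,f_N$. We need only the following properties.

\begin{clm}\label{clm:energy}
Let $s$ be a syndrome and let $a$ be a leaf of the $i$-th tree.
\begin{enumerate}
\item[(a)] Adding $\one_a$ to $s$ changes $f_i$ and no other $f_{i'}$.
\item[(b)] $\nu(s+\one_a)\ge n^{-1/4}\nu(s)$.
\item[(c)] If $a$ and a leaf $b$ have a common ancestor of height $j$, then $\nu(s+\one_a+\one_b)\ge2^{-2\beta j}\nu(s)$.
\end{enumerate}
\end{clm}

\begin{proof}
Let $P_a$ be the set of nodes on the path from $a$ to its root. Then $H_nP_a=\one_a$, which gives (a). Changing an error in $\ell$ locations multiplies its probability by at least $(p/(1-p))^\ell\ge2^{-\beta\ell}$. Now (b) follows from $\beta|P_a|=\beta(h+1)\le\frac14\log n$, and (c) follows from $|P_a+P_b|\le2j$.\qed
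\end{proof}

If $a$ and $b$ are free coordinates of a subcube $Q$, then (b) and (c) also hold for $\nu$ conditioned on $Q$. We first show that shallow decision trees cannot decode.

\begin{lemma}\label{lem:trees}
Let $A$ consist of exactly $m'\ge1$ leaves from each tree, and let $Q$ be a subcube whose set of free coordinates is $A$. Let $g_1,\dots,g_N$ have decision depth at most $m'/2$ on $Q$. If $s$ is drawn from $\nu$ conditioned on $Q$, then $g_i(s)=f_i(s)$ holds for all $i$ with probability at most $2n^{1/4}/N=\OO(n^{-1/2})$.
\end{lemma}

\begin{proof}
Let $\mu$ be the conditional distribution, and let $Y\subseteq Q$ be the set on which all $N$ equalities hold. Fix a decision tree of depth at most $m'/2$ for each $g_i$. On an input $s\in Y$ they make at most $Nm'/2$ queries in total, so at least $Nm'/2$ leaves $a\in A$ are not queried at all.

For such a pair $(s,a)$, let $s'=s+\one_a$. Every $g_i$ has the same value on $s$ and $s'$. By Claim~\ref{clm:energy}(a), exactly one equality fails at $s'$, namely the one for the tree containing $a$. Thus each $s'$ arises from at most $m'$ pairs. Summing $\mu(s')\ge n^{-1/4}\mu(s)$ over all pairs gives $m'\ge(Nm'/2)\,n^{-1/4}\mu(Y)$.\qed
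\end{proof}

Next we show how to simplify a DNF. In the usual switching lemma, changing one variable does not change the probability of an input by much. Here, that holds only for pairs of variables from a common block.

\begin{lemma}\label{lem:switch}
Let a set $A$ of variables be partitioned into blocks of size $m$, and fix one representative in each block. Let $\mu$ be a distribution on $\{0,1\}^A$ and let $\rho\in(0,1]$ satisfy $\mu(z+\one_a+\one_b)\ge\rho\,\mu(z)$ for all $z$ and all $a,b$ in a common block. Let $F$ be a DNF with at most $t<m$ literals per term.

Draw $z$ from $\mu$. Independently of $z$ and of each other, mark the blocks with probability $q=\rho/(16m^3)$ each, and let $R$ be the set of representatives of the marked blocks. Then $F$ has decision depth at most $t$ on $Q(z,R)$ with probability at least $1-2^{-t}$.
\end{lemma}

\begin{proof}
Fix an order of the terms and of their literals. We may assume that no term mentions a variable twice. Let $J$ be the set of marked blocks. A term is \emph{alive} for $(J,z)$ if $z$ violates none of its literals outside the blocks of $J$, and at most two of its literals in each block of $J$. We define a decision tree $\mathcal T(J,z)$ recursively.
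\begin{itemize}
\item If no term is alive, output $0$.
\item Otherwise, let $T_1$ be the first alive term, and let $J_1$ be the set of blocks of $J$ that it mentions. If $J_1$ is empty, output $1$.
\item Otherwise, query the representatives of the blocks in $J_1$. Let $z_1$ be $z$ with these variables set to the answers, and continue with $\mathcal T(J\setminus J_1,z_1)$.
\end{itemize}
A point of $Q(z,R)$ differs from $z$ in at most one variable per marked block and nowhere else. So every term that it satisfies is alive, and the output $0$ is correct. If $J_1$ is empty, then $T_1$ holds on the whole subcube, and the output $1$ is correct. By induction, $\mathcal T(J,z)$ computes $F$ on $Q(z,R)$.

Suppose that the tree has depth $u>t$, and fix a longest path. Let it make its queries in stages $1,\dots,r$, with terms $T_i$, nonempty sets of blocks $J_i$, and assignments $z_0=z,z_1,\dots,z_r$. Then $\sum_i|J_i|=u$.

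In each block of $J_i$, choose zero or two variables whose flipping in $z_{i-1}$ satisfies all literals of $T_i$ in that block. To do so, take the violated variables. If there is exactly one, add a variable of the block that $T_i$ does not mention, which exists because $t<m$. Let $\sigma_i$ be the sum of these flips over $J_i$, and put
\[J^*=J\setminus(J_1\cup\dots\cup J_r),\qquad z^*=z+\sigma_1+\dots+\sigma_r .\]
For each of the $u$ blocks, in the order of the stages, we record four items:
\begin{itemize}
\item the position in $T_i$ of a literal from the block;
\item whether the block is the last one of its stage;
\item which of its variables were flipped;
\item whether the answer to its query differs from $z$.
\end{itemize}
There are at most $(4tm^2)^u$ possible records.

We claim that $(J^*,z^*)$ and the record determine $(J,z)$. Let $y_i=z_{i-1}+\sigma_i+\dots+\sigma_r$, so that $y_1=z^*$. The term $T_i$ mentions no block of a later stage, and therefore $y_i$ satisfies it. Moreover, $y_i$ differs from $z_{i-1}$ only in blocks that are still marked at stage $i$, and in at most two variables of each. Hence every term satisfied by $y_i$ is alive at stage $i$. It follows that $T_i$ is the first term satisfied by $y_i$. Given $y_i$, we can thus find $T_i$, read $J_i$, $\sigma_i$ and $z_{i-1}+z_i$ from the record, and compute $y_{i+1}=y_i+\sigma_i+z_{i-1}+z_i$. In the end we know all $J_i$ and $\sigma_i$, which proves the claim.

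The probability of $(J^*,z^*)$ is at least $((1-q)\rho/q)^u$ times that of $(J,z)$. So the tree has depth exactly $u$ with probability at most
\[\Bigl(\frac{4tm^2q}{(1-q)\rho}\Bigr)^u\le2^{-u}.\]
Summing over $u>t$ completes the proof.\qed
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

Let $C$ be a circuit as in the theorem, and let $k$ be its depth.

\smallskip
\noindent\textbf{Parameters:} We set
\[h_0=\lceil\sqrt h\,\rceil,\qquad h_i=(8\beta)^ih_0,\qquad m=2^{h_0},\qquad t=m/2 .\]
For large $n$ we have $h_0\ge7$, and $C$ has at most $2^{t/2}$ gates. Also $h_k\le(\log n)^{1/3}h_0\le h$.

\smallskip
We choose random sets of leaves $A_0\supseteq A_1\supseteq\dots\supseteq A_k$, independently of the syndrome $s$, so that every subtree of height $h_i$ contains exactly $m$ leaves of $A_i$. The set $A_0$ consists of all leaves. Given $A_{i-1}$, its blocks are its intersections with the subtrees of height $h_{i-1}$. Mark each block with probability $q_i=\rho_i/(16m^3)$, where $\rho_i=2^{-2\beta h_{i-1}}$. From every subtree of height $h_i$, put the representatives of its first $m$ marked blocks into $A_i$. If some subtree has fewer than $m$ marked blocks, the process fails.

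\begin{clm}\label{clm:survive}
The process fails with probability at most $ne^{-m}$.
\end{clm}

\begin{proof}
The expected number of marked blocks in a subtree of height $h_i$ is $2^{h_i-h_{i-1}}q_i$. The logarithm of this number is
\[(6\beta-1)h_{i-1}-3h_0-4\ge2h_0-4\ge h_0+3 ,\]
so the expectation is at least $8m$. By the Chernoff bound, fewer than $m$ blocks are marked with probability at most $e^{-m}$. There are at most $n$ subtrees altogether.\qed
\end{proof}

Let $Q_i=Q(s,A_i)$. Let $\mathcal G_i$ be the event that $A_i$ is defined and that all inputs, and all gates of depth at most $i$, have decision depth at most $t$ on $Q_i$. The event $\mathcal G_0$ always holds.

\begin{clm}\label{clm:collapse}
The event $\mathcal G_k$ fails with probability at most $ne^{-m}+2^{-t/2}$.
\end{clm}

\begin{proof}
Condition on $A_{i-1}$ and $Q_{i-1}$. They determine whether $\mathcal G_{i-1}$ holds, and we suppose that it does. Since $A_{i-1}$ is independent of $s$, the syndrome is distributed as $\nu$ conditioned on $Q_{i-1}$. By Claim~\ref{clm:energy}(c), this distribution satisfies the hypothesis of Lemma~\ref{lem:switch} with $\rho=\rho_i$.

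On $Q_{i-1}$, each OR gate of depth $i$, and the negation of each AND gate of depth $i$, has a DNF with at most $t$ literals per term. By Lemma~\ref{lem:switch}, except with probability $2^{-t}$, the gate has decision depth at most $t$ once only the representatives of the marked blocks are left free. Fixing further variables does not increase decision depth. A union bound over all gates, together with Claim~\ref{clm:survive}, completes the proof.\qed
\end{proof}

Finally, condition on $A_k$ and $Q_k$, and suppose that $\mathcal G_k$ holds. Every tree contains $m'=m2^{h-h_k}\ge2t$ leaves of $A_k$. So Lemma~\ref{lem:trees} applies to the outputs of $C$ at the $N$ roots, and $C$ succeeds with conditional probability $\OO(n^{-1/2})$. As $m=2^{\Omega(\sqrt{\log n})}$, the bound in Claim~\ref{clm:collapse} is $o(1/n)$. This proves Theorem~\ref{thm:lower}.\qed

\subsection{Proof of Theorem~\ref{thm:fanin}}

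The depth is at most $h-1$, so each output depends on at most $2^{h-1}$ syndrome bits. Condition on all syndrome bits other than the leaves, and apply Lemma~\ref{lem:trees} with $m'=2^h$.\qed

\begin{remark}
By averaging, both theorems hold for randomized circuits. A PRAM decoder with success probability $2/3$ and expected time $T$ still succeeds with probability $1/3$ when stopped after $3T$ steps. Hence $T=\Omega(\log\log n)$ on $H_n$, and Theorem~\ref{thm:random}(ii) is optimal.

The bounds also apply to codes of positive rate and large distance. Take the direct sum of $H_n$ with any LDPC code of length $\Theta(n)$. In the quantum case, use the rows of $H_n$ as $Z$-type checks on $n$ additional qubits. The dimension and the distance do not change, and a decoder must still output a correction for the block $H_n$.
\end{remark}

\section{Parallel Algorithm for MWD}\label{sec:algo}

In this section we prove Theorem~\ref{thm:circuit}, and then derive Theorem~\ref{thm:random}. The algorithm has three phases: Penalty Doubling, Tolerance Halving, and Certification. The first two repeat a common step, which we describe first.

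Fix $H$, $L$ and $s$. For a \emph{penalty} $\lambda>0$ and sets of locations $x$ and $D$, define
\[\Phi_\lambda(x)=|x|+\lambda|Hx+s|,\qquad \gain_\lambda(x,D)=\Phi_\lambda(x)-\Phi_\lambda(x+D).\]
We omit $\lambda$ when it is clear. The checks in the support of $Hx+s$ are \emph{violated}. For a \emph{tolerance} $\eta\ge0$, we say that $x$ is \emph{$(\lambda,\eta)$-settled} if $\gain_\lambda(x,D)\le\eta|D|$ for every set $D$. A minimizer of $\Phi_\lambda$ is $(\lambda,0)$-settled.

\begin{proposition}\label{prop:add}
If $X$ and $Y$ do not touch, then $\gain(x+X,Y)=\gain(x,Y)$ and $\gain(x,X+Y)=\gain(x,X)+\gain(x,Y)$.
\end{proposition}

\begin{proof}
The value $\gain(x,Y)$ depends only on $x\cap Y$ and on the entries of $Hx+s$ at the checks that meet $Y$. Adding $X$ to $x$ changes neither. The second identity follows from the first by telescoping.\qed
\end{proof}

A \emph{move} is a pair $M=(S,D)$, where $S$ is connected and $D\subseteq S$. We call $S$ its \emph{support}, and its gain is $\gain(x,D)$. Moves touch if their supports do. Given $x$, $\lambda$ and $\eta>0$, a move is \emph{good} if its gain is at least $\eta|S|$. We order the moves by decreasing gain, breaking ties by a fixed order, and say that earlier moves \emph{precede} later ones.

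\boxed{\textbf{Round $(\lambda,\eta)$.} Scan the good moves in order, and accept a move if it touches no move accepted before. Replace $x$ by $x+\sum D$, where the sum is over the accepted moves $(S,D)$.}

All gains are evaluated at the initial $x$, and they are not updated during the scan. Even so, one round is enough.

\begin{lemma}\label{lem:round}
For every $x$, the result $x'$ of Round $(\lambda,\eta)$ is $(\lambda,\eta)$-settled.
\end{lemma}

\begin{proof}
Suppose that $\gain(x',D)>\eta|D|$ for some $D$. By Proposition~\ref{prop:add}, we may assume that $D$ is connected. Let $(S_i,D_i)$, for $i\in I$, be the accepted moves that touch $D$. Put
\[S'=D\cup\bigcup_{i\in I}S_i,\qquad D'=D+\sum_{i\in I}D_i .\]
Then $(S',D')$ is a move. The accepted moves pairwise do not touch, so those outside $I$ do not touch $S'$. Proposition~\ref{prop:add} gives
\[\gain(x,D')=\sum_{i\in I}\gain(x,D_i)+\gain(x',D)>\eta|S'| .\]
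Thus $(S',D')$ is good at $x$, and its gain is strictly larger than that of every move in $I$. By the greedy rule, it is accepted or it touches an accepted move that precedes it. In both cases, some accepted move touches $S'$ and has gain at least $\gain(x,D')$. That move belongs to $I$, a contradiction.\qed
\end{proof}

The scan is sequential, and there may be exponentially many moves. Both obstacles disappear under the following condition. We say that $x$ is \emph{tame} for $(\lambda,\eta)$ if every move $(S,D)$ with $\gain_\lambda(x,D)\ge\eta|S|/2$ has $|S|\le L$.

\begin{lemma}\label{lem:depth}
For all $\lambda,\eta>0$ there is a circuit of constant depth and size $n2^{\OO(L)}$ that, given $x$ and $s$, outputs the result of Round $(\lambda,\eta)$ whenever $x$ is tame for $(\lambda,\eta)$.
\end{lemma}

\begin{proof}
Call a move \emph{small} if its support has size at most $L$. If $x$ is tame, then every good move is small. A \emph{bundle} is a nonempty family of pairwise non-touching moves whose supports lie in a common connected set of size at most $L$. A bundle $\mathcal B$ is \emph{closed} if all its members are good and the following holds:
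\begin{quote}
$(\ast)$ If a small good move $M'$ touches and precedes some member of $\mathcal B$, then some member of $\mathcal B$ touches and precedes $M'$.
\end{quote}
We show that, for tame $x$, a move is accepted if and only if it belongs to a closed bundle.

Let $\mathcal B$ be closed, and suppose that $M$ is its earliest member that is not accepted. Then an accepted move $M'$ touches and precedes $M$. By $(\ast)$, some $M''\in\mathcal B$ touches and precedes $M'$. Since $M''$ precedes $M$, it is accepted. So two distinct accepted moves touch, a contradiction.

Conversely, let $M$ be accepted. Start with $\mathcal B=\{M\}$, and let $T$ be the support of $M$. We keep all members of $\mathcal B$ accepted. Suppose that some $M'$ violates $(\ast)$. It touches an accepted move other than itself, so it was rejected. Hence an accepted move $M''$ touches and precedes it, and $M''\notin\mathcal B$ because $(\ast)$ fails. Add $M''$ to $\mathcal B$, and add the supports of $M'$ and $M''$ to $T$. The set $T$ stays connected. Both moves are good, and the gain of $M'$ is at most that of $M''$. So $|T|$ grows by at most $2/\eta$ times the gain of $M''$.

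The family grows in each step, so eventually $(\ast)$ holds. Let $D^*=\sum_{(S,D)\in\mathcal B}D$. By Proposition~\ref{prop:add},
\[|T|\le\frac2\eta\sum_{(S,D)\in\mathcal B}\gain(x,D)=\frac2\eta\gain(x,D^*).\]
Tameness, applied to the move $(T,D^*)$, gives $|T|\le L$. Thus $\mathcal B$ is a closed bundle containing $M$.

It remains to build the circuit. Each bit of $Hx+s$ is computed by a circuit of constant size. A bundle is determined by the union of its supports and the union of its sets $D$. By Proposition~\ref{prop:count}, each location therefore lies in the supports of $2^{\OO(L)}$ bundles, and each bundle is touched by $2^{\OO(L)}$ small moves.

Fix $\mathcal B$ and a small move $M'$ touching it. Goodness of the members and the condition $(\ast)$ for $M'$ depend only on the gains of these moves, and hence on at most $2(w+1)L$ bits of $x$ and $Hx+s$. So closedness of $\mathcal B$ is expressed by a CNF of size $2^{\OO(L)}$. A location $v$ is flipped if and only if some closed bundle has a member $(S,D)$ with $v\in D$. This is an OR of $2^{\OO(L)}$ such CNFs.\qed
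\end{proof}

We now choose the rounds so that $x$ is always tame. Until Phase III, assume that $s=HE$ and $\kappa(E)\le L$. The next claim compares a settled set with the true error.

\begin{clm}\label{clm:compare}
Let $x$ be $(\lambda,\eta)$-settled. Let $B\supseteq x\cup E$, let $K$ be a union of components of $B$, and let $r_K$ be the number of violated checks that meet $K$. Then
\[(1-\eta)|x\cap K|+\lambda r_K\le(1+\eta)|E\cap K| .\]
\end{clm}

\begin{proof}
Let $D=(x+E)\cap K$. We have $Hx+s=H(x+E)$, and no check meets both $K$ and $B\setminus K$. So adding $D$ repairs exactly the $r_K$ violated checks that meet $K$, and it violates no new check. Hence $\gain(x,D)=|x\cap K|-|E\cap K|+\lambda r_K$. This is at most $\eta|D|\le\eta(|x\cap K|+|E\cap K|)$.\qed
\end{proof}

Let $\lambda_0=2^{-\lceil\log w\rceil}$ and $\Lambda=2^{\lceil\log(2L)\rceil}$.

\medskip
\noindent\textbf{Phase I: Penalty Doubling}
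\boxed{Start with $x=\emptyset$. Perform Round $(\lambda,1/2)$ for $\lambda=2\lambda_0,4\lambda_0,\dots,\Lambda$.}

The empty set is $(\lambda_0,1/2)$-settled, because $\gain_{\lambda_0}(\emptyset,D)\le(\lambda_0w-1)|D|\le0$. By Lemma~\ref{lem:round}, each round of this phase therefore starts from a $(\lambda/2,1/2)$-settled set.

\begin{lemma}\label{lem:phase1}
If $x$ is $(\lambda/2,1/2)$-settled, then it is tame for $(\lambda,1/2)$.
\end{lemma}

\begin{proof}
Let $(S,D)$ be a move with $\gain_\lambda(x,D)\ge|S|/4$. Let $K$ be the union of the components of $x\cup E$ that touch $S$. Claim~\ref{clm:compare} gives $|x\cap K|+\lambda r_K\le3|E\cap K|$.

Adding $D$ removes from $x$ only locations of $x\cap K$. Every violated check contains a location of $x+E$, so a violated check that meets $D$ also meets $K$. Therefore
\[|S|/4\le\gain_\lambda(x,D)\le|x\cap K|+\lambda r_K\le3|E\cap K| .\]
Also $|K|\le4|E\cap K|$. Thus the connected set $S\cup K$ has size at most $16|E\cap K|$, and $|S|\le\kappa(E)\le L$.\qed
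\end{proof}

\noindent\textbf{Phase II: Tolerance Halving}
\boxed{Perform Round $(\Lambda,\eta)$ for $\eta=1/4,1/8,\dots,1/\Lambda$.}

Each round of this phase starts from a $(\Lambda,2\eta)$-settled set. For the analysis, fix a minimizer $y$ of $\Phi_\Lambda$. Suppose that $x$ is $(\Lambda,1/2)$-settled and that $K$ is a union of components of $B=x\cup y\cup E$. Applying Claim~\ref{clm:compare} to $x$ and to $y$ gives
\begin{equation}\label{eq:dense}
|x\cap K|\le3|E\cap K|,\qquad|y\cap K|\le|E\cap K|,\qquad|K|\le5|E\cap K| .
\end{equation}

\begin{lemma}\label{lem:phase2}
If $0<\eta\le1/4$ and $x$ is $(\Lambda,2\eta)$-settled, then $x$ is tame for $(\Lambda,\eta)$.
\end{lemma}

\begin{proof}
Let $(S,D)$ be a move with $\gain(x,D)\ge\eta|S|/2$. Let $K$ be the union of the components of $B$ that touch $S$. Put $X=(x+y)\cap K$ and $R=(x+y)\setminus K$. The set $R$ touches neither $D$ nor $X$.

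Since $x+X+R=y$ minimizes $\Phi_\Lambda$, we have $\gain(x,D+R)\le\gain(x,X+R)$. By Proposition~\ref{prop:add}, we can cancel $\gain(x,R)$. Using~\eqref{eq:dense}, we obtain
\[\eta|S|/2\le\gain(x,D)\le\gain(x,X)\le2\eta|X|\le8\eta|E\cap K| .\]
So $|S|\le16|E\cap K|$, and the connected set $S\cup K$ has size at most $21|E\cap K|$. Hence $|S|\le\kappa(E)\le L$.\qed
\end{proof}

\begin{lemma}\label{lem:exact}
At the end of Phase II, $x$ is a minimum-weight correction.
\end{lemma}

\begin{proof}
The set $x$ is $(\Lambda,1/\Lambda)$-settled. By~\eqref{eq:dense}, every component $K$ of $B$ has size at most $\kappa(E)\le L$. Claim~\ref{clm:compare} gives $\Lambda r_K\le3L/2<\Lambda$, so $r_K=0$. Every violated check meets $B$, and thus $Hx=s$.

Next, $\gain(x,(x+y)\cap K)$ is an integer, and it is at most $L/\Lambda<1$. So it is at most $0$. Summing over the components gives $\Phi_\Lambda(x)\le\Phi_\Lambda(y)$. Hence every correction $z$ satisfies $|z|=\Phi_\Lambda(z)\ge\Phi_\Lambda(x)=|x|$.\qed
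\end{proof}

The decoder does not know $\kappa(E)$, so the last phase checks the result.

\medskip
\noindent\textbf{Phase III: Certification}
\boxed{Raise the flag if all of the following hold.
\begin{enumerate}
\item $Hx=s$.
\item No connected set $D$ with $|D|\le L$ has $HD=0$ and $|x+D|<|x|$.
\item No connected set $S$ with $L<|S|\le w^2(L+1)$ has $|S\cap x|\ge|S|/2$.
\end{enumerate}}

\begin{lemma}\label{lem:flag}
If a set $x$ passes the three tests, then it is a minimum-weight correction. Conversely, if $s=HE$ and $\kappa(E)\le L$, then every minimum-weight correction passes them.
\end{lemma}

\begin{proof}
Suppose that $x$ passes the tests but some correction $z$ is smaller. Then some component $D$ of $x+z$ has $HD=0$ and $|D\cap x|>|D|/2$. By the second test, $|D|>L$. So there is a smallest connected set $S$ with $|S|>L$ and $|S\cap x|\ge|S|/2$. By the third test, $|S|-1\ge w^2(L+1)$.

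Take a spanning tree of $S$ and a centroid of it, and cut off the largest branch at the centroid. That branch has between $(|S|-1)/w^2$ and $|S|/2$ vertices. We thus obtain a partition of $S$ into two connected sets, each of size greater than $L$. At least half of one of them lies in $x$, which contradicts the choice of $S$.

For the converse, let $x$ be a minimum-weight correction. It clearly passes the first two tests. Let $S$ be connected with $|S|\le2|S\cap x|$, and let $K$ be the union of the components of $x\cup E$ that touch $S$. Replacing $x\cap K$ by $E\cap K$ gives another correction, so $|x\cap K|\le|E\cap K|$. Hence $|S\cup K|\le4|E\cap K|$, and $|S|\le\kappa(E)\le L$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:circuit}]
The circuit $C_L$ consists of one copy of the circuit of Lemma~\ref{lem:depth} for each of the $\OO(\log L)$ rounds, followed by the tests. By Proposition~\ref{prop:count}, the tests form a CNF of size $n2^{\OO(L)}$ in $x$ and $s$. This gives the bounds on depth and size.

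Property (i) is the first part of Lemma~\ref{lem:flag}. Suppose that $\kappa(E)\le L$. By induction, Lemmas~\ref{lem:round}, \ref{lem:depth}, \ref{lem:phase1} and~\ref{lem:phase2} show that every round starts from a tame set and is executed correctly. Lemmas~\ref{lem:exact} and~\ref{lem:flag} then give (ii).

Finally, the connected sets, moves and bundles can be listed by listing walks, as in Proposition~\ref{prop:count}. This constructs $C_L$ in time $n2^{\OO(L)}$. Processing them one at a time evaluates $C_L$ within the same time bound and in polynomial space.\qed
\end{proof}

Apart from the computation of the flag, every gate has fan-in $2^{\OO(L)}$. So the set $x$ can also be computed with fan-in two in depth $\OO(L\log L)$.

\subsection{Decoding Random Errors}

\begin{proof}[of Theorem~\ref{thm:random}]
Let $a$ be the constant of Theorem~\ref{thm:circuit}, and define $p^*$ by $(p^*/p_0)^{1/42}=2^{-a-2a/\varepsilon}$.

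For (i), use $C_L$ with $L=\max\{2,\lceil(\varepsilon/a)\log(n/\delta)\rceil\}$. Its depth and size are as claimed. By Proposition~\ref{prop:count}, it fails with probability at most $n2^{-4aL/\varepsilon}\le n(\delta/n)^4\le\delta$.

For (ii), let $L_0=\max\{2,\lceil(\varepsilon/a)\log n\rceil\}$. The preprocessing constructs $C_{L_0}$, and the PRAM evaluates it in time $\OO(\log\log n)$. If the flag is not raised, a single processor evaluates $C_L$ for $L=2L_0,4L_0,\dots$ until it is. This process stops because $\kappa(E)\le n$, and its answer is always correct by Theorem~\ref{thm:circuit}(i).

For $L\ge2L_0$, the circuit $C_L$ is evaluated only if $\kappa(E)>L/2$. By Proposition~\ref{prop:count}, the expected time spent on it is
\[\OO(n2^{aL})\cdot n(p^*/p_0)^{L/42}=\OO\bigl(n^22^{-2aL/\varepsilon}\bigr).\]
The sum of these terms over $L=2L_0,4L_0,\dots$ is $\OO(n^{-2})$.\qed
\end{proof}

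\begin{proof}[of Corollary~\ref{cor:codes}]
For a classical code, let $H$ be its parity-check matrix. For a stabilizer code, let $H$ have one row per generator and three columns per qubit, namely the syndromes of $X$, $Y$ and $Z$ on that qubit. This matrix is sparse, and local stochastic Pauli noise gives local stochastic noise on its columns.

Take $L=\lfloor c\log n\rfloor$, where the constant $0<c\le\varepsilon/a$ is so small that $L$ is less than the distance. By Proposition~\ref{prop:count}, below a constant noise rate we have $\kappa(E)\le L$ with probability at least $1-1/n$. In that case $C_L$ returns a minimum-weight correction $x$.

Each component $D$ of $x+E$ has $HD=0$, so $|D\cap x|\le|D\cap E|$ by minimality. Hence $|D|\le\kappa(E)\le L$. For a classical code no such $D$ exists, and $x=E$. For a stabilizer code each such $D$ is a stabilizer up to a phase, and so is $x+E$.\qed
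\end{proof}

\begin{remark}
Positive integer costs $c_v$ reduce to the unweighted problem. Replace each location $v$ by a chain of $c_v$ copies, of which only the first takes part in the original checks, and add checks that force consecutive copies to be equal. The new matrix is $(w+1)$-sparse and has $\sum_vc_v$ columns. If $\Pr[S\subseteq E]\le p^{\sum_{v\in S}c_v}$ for all $S$, then the induced noise is local stochastic of rate $p$. So Theorem~\ref{thm:random} also yields corrections of minimum cost.
\end{remark}

\section{Conclusion}

We have shown that decoding general LDPC codes under weak random noise takes $\Theta(\log\log n)$ parallel time when the fan-in is unbounded and the hardware is polynomial. The upper bound holds for exact minimum-weight decoding and for correlated noise. The lower bound holds for every decoder and for independent noise. We end with some questions that remain open.
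\begin{itemize}
\item Can doubly logarithmic time be achieved with linear expected work? Our circuit examines every small connected set, although most of them are far from any large cluster.
\item We have not optimized the noise rate $p^*$. Does the same time bound hold at all rates for which the counting arguments of~\cite{KP,Gottesman} prove a threshold?
\item Our lower bound relies on the exponential growth of the graph $G$. Which families of codes have constant-depth decoders?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{Beame}
Beame, P.: A switching lemma primer. Technical report, University of Washington (1994)

\bibitem{DepthOpt}
Depth-optimal coherent encoding of good quantum LDPC codes. Preprint, arXiv:2612.26879 (2026)

\bibitem{FGL}
Fawzi, O., Grospellier, A., Leverrier, A.: Efficient decoding of random errors for quantum expander codes. In: STOC (2018)

\bibitem{Fellows}
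Fellows, M.R., Fomin, F.V., Lokshtanov, D., Rosamond, F., Saurabh, S., Villanger, Y.: Local search: Is brute-force avoidable? J. Comput. Syst. Sci. \textbf{78}(3) (2012)

\bibitem{GHK}
Gibney, D., Huffstutler, J., Kaka, K.: Average-case minimum-weight decoding of two-dimensional color codes. arXiv:2606.10399 (2026)

\bibitem{GT}
Goldberg, A.V., Tarjan, R.E.: Finding minimum-cost circulations by successive approximation. Math. Oper. Res. \textbf{15}(3) (1990)

\bibitem{Gottesman}
Gottesman, D.: Fault-tolerant quantum computation with constant overhead. Quantum Inf. Comput. \textbf{14} (2014)

\bibitem{GWK}
Gu, S., Wang, L., Kubica, A.: The color code, the surface code, and the transversal CNOT: NP-hardness of minimum-weight decoding. arXiv:2603.22064 (2026)

\bibitem{Gupta}
Gupta, S., Jain, P., Roy, S., Saurabh, S., Zehavi, M.: On the (parameterized) complexity of almost stable marriage. arXiv:2005.08150 (2020)

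\bibitem{Hastad}
H{\aa}stad, J.: Almost optimal lower bounds for small depth circuits. In: STOC (1986)

\bibitem{HastadTseitin}
H{\aa}stad, J.: On small-depth Frege proofs for Tseitin for grids. J. ACM \textbf{68}(1) (2021)

\bibitem{KP}
Kovalev, A.A., Pryadko, L.P.: Fault tolerance of quantum low-density parity check codes with sublinear distance scaling. Phys. Rev. A \textbf{87}, 020304 (2013)

\bibitem{LTZ}
Leverrier, A., Tillich, J.P., Z\'emor, G.: Quantum expander codes. In: FOCS (2015)

\bibitem{LZ}
Leverrier, A., Z\'emor, G.: Decoding quantum Tanner codes. arXiv:2208.05537 (2022)

\bibitem{Recent}
Minimum-weight decoding of general qLDPC codes with linear expected sequential time and logarithmic expected parallel time. Preprint, arXiv:2612.37329 (2026)

\bibitem{NO}
Nguyen, H.N., Onak, K.: Constant-time approximation algorithms via local improvements. In: FOCS (2008)

\bibitem{RST}
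Rossman, B., Servedio, R.A., Tan, L.Y.: An average-case depth hierarchy theorem for Boolean circuits. In: FOCS (2015)

\bibitem{SW}
Schulz, A.S., Weismantel, R.: The complexity of generic primal algorithms for solving general integer programs. Math. Oper. Res. \textbf{27}(4) (2002)

\bibitem{SL}
Sheu, M.J., Long, T.J.: UP and the low and high hierarchies: A relativized separation. Math. Syst. Theory \textbf{29} (1996)

\bibitem{SS}
Sipser, M., Spielman, D.A.: Expander codes. IEEE Trans. Inf. Theory \textbf{42}(6) (1996)

\bibitem{SV}
Stockmeyer, L., Vishkin, U.: Simulation of parallel random access machines by circuits. SIAM J. Comput. \textbf{13}(2) (1984)

\bibitem{TY}
Takada, Y., Yamasaki, H.: Doubly-polylog-time-overhead fault-tolerant quantum computation by a polylog-time parallel minimum-weight perfect matching decoder. arXiv:2503.13601 (2025)

\bibitem{Terhal}
Terhal, B.M.: Quantum error correction for quantum memories. Rev. Mod. Phys. \textbf{87}, 307 (2015)

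\bibitem{WT}
Walters, M., Turner, M.L.: Minimum weight decoding in the colour code is NP-hard. arXiv:2603.04234 (2026)

\end{thebibliography}

\end{document}
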